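\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Logarithmic equidistribution for nonreciprocal numbers\\ of bounded Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa\ne0$ be algebraic and not a root of unity. We determine, at all places simultaneously, the possible limits of the Galois averages of $\log|z-\kappa|$ along nonreciprocal algebraic numbers of bounded Mahler measure. Logarithmic equidistribution always holds at the places where $|\kappa|=1$, and at the other places the counterexamples of Autissier and Baker--Masser are extremal. As a consequence, the finiteness theorem of Baker, Ih and Rumely for $S$-integral roots of unity holds for nonreciprocal numbers of Mahler measure at most $B$, for any $B<M(\kappa)$. In the opposite direction, where $|\kappa|=1$ the largest failure allowed by the product formula occurs for numbers of degree $d$ and Mahler measure $O(\sqrt d)$.
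\end{abstract}

\section{Introduction}
Let $\alpha\neq 0$ be an algebraic number of degree $d$ with $\Z$-minimal polynomial $F=a\prod_i(X-\alpha_i)$. Its Mahler measure is $M(\alpha)=M(F)=|a|\prod_i\max\{1,|\alpha_i|\}$. We put $m(F)=\log M(F)$, so that the Weil height is $h(\alpha)=m(F)/d$. We call $\alpha$ \emph{nonreciprocal} if $1/\alpha$ is not one of its conjugates. A sequence is \emph{strict} if it takes no value infinitely often. The starting point is the following result of Bilu \cite{Bilu}.

\begin{theorem}\label{thm:Bilu}
If $(\alpha_n)$ is a strict sequence of nonzero algebraic numbers with $h(\alpha_n)\to0$, and $f:\C\setminus\{0\}\to\R$ is bounded and continuous, then the average of $f$ over the conjugates of $\alpha_n$ tends to $\int_0^1f(e^{2\pi it})\,dt$.
\end{theorem}

Questions about integrality require the singular test function $\log|z-\kappa|$. Throughout, $\kappa\ne0$ is an algebraic number which is not a root of unity, $P$ is its $\Z$-minimal polynomial and $K=\Q(\kappa)$. Write $\log^+x=\max\{0,\log x\}$ and $\log^-x=\log^+(1/x)$. For a place $w$ of $K$ and $\alpha$ not conjugate to $\kappa$ we define the \emph{defect}
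\begin{equation}\label{eq:defect}
\delta_w(\alpha)=\log^+|\kappa|_w-\frac1d\sum_{\sigma:\Q(\alpha)\to\overline{K_w}}\log|\sigma(\alpha)-\kappa|_w=\log^+|\kappa|_w-\frac1d\log|F(\kappa)/a|_w .
\end{equation}
Logarithmic equidistribution at $w$ means $\delta_w(\alpha_n)\to0$.

Pineiro, Szpiro and Tucker \cite{PST} conjectured that small height suffices for this. It does suffice for the values of $\kappa$ that we have excluded, see \cite{CLT,Sch}. Autissier \cite{Aut} found a counterexample for $\kappa=2$. When $|\kappa|_w\ne1$, R.~Baker and Masser \cite{BM} constructed sequences whose defect tends to $|\log|\kappa|_w|$, and Schefer \cite{Sch} did the same at finite places. These sequences have bounded Mahler measure, so their height is as small as Lehmer's conjecture permits. Schefer also gave counterexamples when $|\kappa|_w=1$, but there the height bound is only $O(d^{-1/2})$.

The known positive results concern points given by special equations. M.~Baker, Ih and Rumely \cite{BIR} treat roots of unity, and Szpiro and Tucker \cite{ST} treat the full sets of periodic points and of iterated preimages of a rational map. Our main theorem assumes no such equation. It describes all possible defects for nonreciprocal numbers of bounded Mahler measure.

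\begin{theorem}\label{thm:main}
Let $(\alpha_n)$ be a strict sequence of nonreciprocal algebraic numbers, none conjugate to $\kappa$, such that $M(\alpha_n)$ is bounded. After passing to a subsequence, there are $s,t\ge0$ with $s+t\le1$ such that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\delta_w(\alpha_n)=s\log^+|\kappa|_w+t\log^-|\kappa|_w\qquad\text{for every place $w$ of $K$.}
\end{equation}
Conversely, every such pair $(s,t)$ occurs for some sequence of this kind.
\end{theorem}

Applying this to all subsequences gives the following.

\begin{corollary}\label{cor:circle}
For every sequence as in Theorem \ref{thm:main} and every place $w$ we have
$$\limsup_{n\to\infty}|\delta_w(\alpha_n)|\le|\log|\kappa|_w|.$$
In particular, logarithmic equidistribution holds at every place with $|\kappa|_w=1$.
\end{corollary}

For example, the conjugates of the Pisot numbers in a bounded interval are logarithmically equidistributed at every algebraic point of the unit circle.

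\paragraph{Integral points.}
Let $S$ be a finite set of primes. We say that $\alpha$ is \emph{$S$-integral relative to $\kappa$} if no prime outside $S$ divides the resultant of $F$ and $P$. By \cite{BIR} only finitely many roots of unity have this property, while infinitely many points of small height can have it. See \cite{GI} for division points and \cite{Yap} for uniform versions. Finiteness persists up to the Mahler measure of $\kappa$.

\begin{theorem}\label{thm:integral}
Let $B\ge1$ and let $S$ be a finite set of primes.
\begin{enumerate}
\item[(i)] If $B<M(\kappa)$, then only finitely many nonreciprocal $\alpha$ with $M(\alpha)\le B$ are $S$-integral relative to $\kappa$.
\item[(ii)] If neither $\kappa$ nor $1/\kappa$ is an algebraic integer, then for every $B$ only finitely many nonreciprocal units $\alpha$ with $M(\alpha)\le B$ are $S$-integral relative to $\kappa$.
\end{enumerate}
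For every rational integer $\kappa\ge3$, the conclusion of (i) is false for $B=M(\kappa)$ and $S=\emptyset$.
\end{theorem}

\paragraph{Unbounded Mahler measure.}
A slowly growing Mahler measure already destroys Corollary \ref{cor:circle}. We write $d_w$ for the local degree of $K$ at $w$.

\begin{theorem}\label{thm:sqrt}
Let $v$ be a place of $K$ with $|\kappa|_v=1$. There is a strict sequence of nonreciprocal algebraic integers $\alpha_n$ such that
$$M(\alpha_n)=O\big(\sqrt{\deg\alpha_n}\big)\quad\text{and}\quad\lim_{n\to\infty}\delta_v(\alpha_n)=\frac{m(P)}{d_v}.$$
Every strict sequence with $h(\alpha_n)\to0$ satisfies $\limsup\delta_v(\alpha_n)\le m(P)/d_v$.
\end{theorem}

This lowers the height in Schefer's theorem from $O(d^{-1/2})$ to $(\log d+O(1))/(2d)$. It also replaces his bounds $h(\kappa)$ and $[K:\Q](h(\kappa)+\log2)$ for the defect by the exact maximum.

\paragraph{What is not proved.}
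We do not treat reciprocal numbers. Our method would need Proposition \ref{pr:short} for them, and that would imply Lehmer's conjecture by Theorem 2 in \cite{DS}. We do not locate the transition between bounded Mahler measure and $\sqrt d$. Theorems \ref{thm:main} and \ref{thm:integral} are ineffective. The conjecture of Dimitrov and Habegger \cite{DH} on torsion points in higher dimension remains open.

\paragraph{Proof strategy for Theorem \ref{thm:main}.}
By \eqref{eq:defect} we must bound $|F(\kappa)|_w$ from below. Let $F^*=X^dF(1/X)$. As in the work of Salem \cite{Sal} and Smyth \cite{Smy}, we write $F^*/F=f/g$ with finite Blaschke products $f$ and $g$. The geometry of numbers gives integer polynomials $U,V$ of bounded length for which every Taylor coefficient of $Uf-Vg$ is small. Integrality then forces $UF^*=VF$. This step is in the spirit of Cantor's rationality criterion \cite{Can}.

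A theorem of Bombieri and Zannier, used as in Schinzel's work on lacunary polynomials \cite{Zan}, lets us assume that $U/F$ is cyclotomic. The number $U(\kappa)$ is a sum of boundedly many $S$-units, so the Subspace Theorem determines its size at every place. The parameters $s$ and $t$ record how many of the highest and lowest degrees are lost through exact cancellation at $\kappa$.

\paragraph{Organisation of the article.}
Section 2 collects the auxiliary results, and Section 3 constructs the multiples of bounded length. Theorems \ref{thm:main} and \ref{thm:integral} are proved in Section 4, and Theorem \ref{thm:sqrt} in Section 5.

\section{Preparation}

\begin{definition}
The length $|Q|_1$ of a Laurent polynomial $Q$ is the sum of the absolute values of its coefficients. Each $|\cdot|_w$ extends one of the standard absolute values of $\Q$, and we extend it to $\overline{K_w}$.
\end{definition}

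The product formula reads $\sum_wd_w\log|x|_w=0$ for $x\in K^\times$. For either sign we have
\begin{equation}\label{eq:height}
m(P)=\sum_wd_w\log^\pm|\kappa|_w,\qquad m(F)=\sum_{\nu}\ \sum_{\sigma:\Q(\alpha)\to\overline{\Q_\nu}}\log^\pm|\sigma(\alpha)|_\nu,
\end{equation}
where $\nu$ runs over the places of $\Q$. The leading coefficient of $F$ satisfies $|\log|a|_w|\le m(F)$. Hence
\begin{equation}\label{eq:value}
\frac1d\log|F(\kappa)|_w=\log^+|\kappa|_w-\delta_w(\alpha)+O(h(\alpha)).
\end{equation}

\begin{lemma}\label{lem:semi}
Let $(\alpha_n)$ be a strict sequence of nonzero algebraic numbers, none conjugate to $\kappa$, with $h(\alpha_n)\to0$. Let $w$ be a place of $K$.
\begin{enumerate}
\item[(i)] We have $\liminf\delta_w(\alpha_n)\ge0$.
\item[(ii)] Suppose that $|\kappa|_w\ne1$, and that $|\sigma(\alpha_n)-\kappa|_w\ge\rho$ for some $\rho>0$ and all $n,\sigma$. Then $\delta_w(\alpha_n)\to0$.
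\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(z)=\log|z-\kappa|_w-\log^+|z|_w-\log^+|\kappa|_w$. By \eqref{eq:height}, the average of $\phi$ over the conjugates of $\alpha_n$ is $-\delta_w(\alpha_n)+O(h(\alpha_n))$.

Let $w$ be archimedean. The function $\phi_T=\max\{\phi,-T\}$ is bounded and continuous. By Jensen's formula, its mean on the unit circle tends to $0$ as $T\to\infty$. Since $\phi\le\phi_T$, Theorem \ref{thm:Bilu} gives (i). In case (ii), $\phi$ and $\phi_T$ agree at all conjugates once $T$ is large, which proves (ii).

Let $w$ be finite. Then $\phi\le0$, which gives (i). Suppose $|\kappa|_w\neq1$. If $|z|_w\ne|\kappa|_w$, the ultrametric inequality gives $|\phi(z)|\le|\log|z|_w|$. If $|z|_w=|\kappa|_w$ and $|z-\kappa|_w\ge\rho$, then $\phi(z)$ is bounded. So $|\phi(z)|\le c\,|\log|z|_w|$ at all conjugates, where $c=c(\kappa,w,\rho)$. The average of this bound is at most $2c\,h(\alpha_n)$.
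\end{proof}

\begin{lemma}\label{lem:cyc}
Let $N_n\to\infty$. Let $C_n$ be a product of cyclotomic polynomials with $\deg C_n\le N_n$, in which the multiplicities are bounded independently of $n$. For every place $w$ we have
$$\log|C_n(\kappa)|_w\le\deg(C_n)\log^+|\kappa|_w+o(N_n),$$
with equality if $|\kappa|_w\ne1$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and apply Lemma \ref{lem:semi} to primitive $j$-th roots of unity, $j=1,2,\dots$. For $j\ge j_0(\epsilon)$ the difference $\log|\Phi_j(\kappa)|_w-\deg(\Phi_j)\log^+|\kappa|_w$ is at most $\epsilon\deg\Phi_j$. If $|\kappa|_w\neq1$, the same bound holds for its absolute value. The factors $\Phi_j$ of $C_n$ with $j<j_0$ contribute $O_\epsilon(1)$.
\end{proof}

We use the Subspace Theorem through the following special case of Theorem 2 of Evertse \cite{Ev}.

\begin{theorem}\label{thm:Ev}
Let $\Sigma$ be a finite set of places of $K$ containing the archimedean ones. Let $w\in\Sigma$, $k\ge1$ and $\epsilon>0$. There is $c>0$ with the following property. If $x_1,\dots,x_k\in\mathcal O_K$ are $\Sigma$-units and no nonempty subsum of $x_1+\dots+x_k$ vanishes, then
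$$|x_1+\dots+x_k|_w\ge c\,\|x\|^{-\epsilon}\max_i|x_i|_w.$$
Here $\|x\|$ is the largest absolute value of a complex conjugate of one of the $x_i$.
\end{theorem}

\begin{lemma}\label{lem:sparse}
Let $N_n\to\infty$. Let $Q_n\in\Z[X]$ have bounded length, with $\deg Q_n\le N_n$ and $Q_n(\kappa)\ne0$. Delete from $Q_n$ a maximal, possibly empty, set of terms whose sum vanishes at $\kappa$. Let $u_n$ and $u_n'$ be the least and the greatest remaining exponent. For every place $w$ we have
$$\log|Q_n(\kappa)|_w=u_n'\log^+|\kappa|_w-u_n\log^-|\kappa|_w+o(N_n).$$
\end{lemma}

\begin{proof}
Write $Q_n(\kappa)=\sum_ic_i\kappa^{m_i}$, the sum being over the remaining terms. By maximality, no nonempty subsum vanishes. The main term in the claim equals $\max_i\log|\kappa^{m_i}|_w$, so the upper bound follows from the triangle inequality.

For the lower bound choose an integer $b\ge1$ with $b\kappa\in\mathcal O_K$. The $c_i$ lie in a fixed finite set. So there is a fixed $\Sigma\ni w$ for which all $x_i=b^{N_n}c_i\kappa^{m_i}\in\mathcal O_K$ are $\Sigma$-units. We have $\log\|x\|=O(N_n)$, and we apply Theorem \ref{thm:Ev} with arbitrarily small $\epsilon$.
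\end{proof}

Vaaler's cube slicing inequality gives the following version of Minkowski's theorem, see Theorem 2 in \cite{Vaa}.

\begin{theorem}\label{thm:Vaaler}
If a real matrix $T$ satisfies $0<\det(T^\top T)\le1$, then there is a nonzero integer vector $x$ such that all coordinates of $Tx$ have absolute value at most $1$.
\end{theorem}

\begin{lemma}\label{lem:relation}
For $0<\epsilon\le1$ there is $L(\epsilon)$ with the following property. Let $f=\sum f_jX^j$ and $g=\sum g_jX^j$ be real power series with $\sum f_j^2\le1$ and $\sum g_j^2\le1$. Then there are $U,V\in\Z[X]$, not both zero and of length at most $L(\epsilon)$, such that every coefficient of $Uf-Vg$ has absolute value at most $\epsilon$.
\end{lemma}

\begin{proof}
Put $H=15\epsilon^{-3}$ and $\lambda=H^2/\epsilon^2$. Let $\omega(j)=f_j^2+g_j^2$, with $\omega(j)=0$ for $j<0$. Choose distinct integers $j_1,j_2,\ldots\ge0$ which include the support of $\omega$ and satisfy $\omega(j_1)\ge\omega(j_2)\ge\cdots$. Since $\sum\omega(j)\le2$, we have $\omega(j_i)\le2/i$.

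We first separate the large coefficients from the very small ones, by the pigeonhole argument familiar from regularity lemmas. For $k\ge1$ fix an integer $T_k\ge1$ with $(3/2)^{T_k}\ge(T_k+1)^k$, and put $\psi(k)=(T_k+1)^k$. Define an increasing sequence by $k_0=1$ and $k_{l+1}=\lceil8\lambda\psi(k_l)^2\rceil$. For some $l\le\lceil4\lambda\rceil$, the numbers $k=k_l$ and $k'=k_{l+1}$ satisfy
\begin{equation}\label{eq:middle}
\sum_{k<i\le k'}\omega(j_i)\le\frac1{2\lambda}.
\end{equation}
Note that $k$ is bounded in terms of $\epsilon$.

Next we choose the support of $U$ and $V$. Let $E_\tau$ be the $\tau$-fold sumset of $\{0,j_1,\dots,j_k\}$, with $E_0=\{0\}$. As $|E_\tau|\le(\tau+1)^k$, some $\tau<T_k$ satisfies $|E_{\tau+1}|\le\frac32|E_\tau|$. Put $E=E_\tau$ and $A=E_{\tau+1}$. Then
$$|E|\le\psi(k),\qquad|E|\le|A|\le\tfrac32|E|,\qquad E+\{j_1,\dots,j_k\}\subseteq A.$$

Let $x\in\R^{2|E|}$ be the coefficient vector of two polynomials $U,V$ with exponents in $E$. The $j$-th coefficient of $Uf-Vg$ is a scalar product $r_j\cdot x$, where
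$$|r_j|^2=\sum_{y\in E}\omega(j-y)\qquad\text{and}\qquad\sum_j|r_j|^2\le2|E|.$$
Let $J$ be the finite set of $j\notin A$ with $|r_j|^2>1/(2\lambda|E|)$. If $j\in J$, then none of $\omega(j_1),\dots,\omega(j_k)$ occurs in $|r_j|^2$. The terms $\omega(j_i)$ with $i>k'$ contribute at most
$$\frac{2|E|}{k'}\le\frac1{4\lambda|E|}<\frac{|r_j|^2}2.$$
So at least half of $|r_j|^2$ comes from the terms in \eqref{eq:middle}, and $\sum_{j\in J}|r_j|^2\le|E|/\lambda$.

Let $T$ be the matrix of the $2|E|$ linear forms $x_i/H$ together with the forms $r_j\cdot x/\epsilon$ for $j\in A\cup J$. By the identity $\det(I+Y^\top Y)=\det(I+YY^\top)$ and Hadamard's inequality,
$$0<\det(T^\top T)\le H^{-4|E|}\prod_{j\in A\cup J}(1+\lambda|r_j|^2).$$
The product over $J$ is at most $e^{|E|}$. By the inequality of arithmetic and geometric means, the product over $A$ is at most $(1+2\lambda)^{|A|}\le(3\lambda)^{3|E|/2}$. Thus
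$$\det(T^\top T)\le\left(\frac{3^{3/2}e}{H\epsilon^3}\right)^{|E|}<1.$$
Theorem \ref{thm:Vaaler} gives a nonzero integer vector $x$ with all $|x_i|\le H$ and with $|r_j\cdot x|\le\epsilon$ for $j\in A\cup J$. For every other $j$ we have $|r_j\cdot x|\le|r_j|H\sqrt{2|E|}\le H/\sqrt\lambda=\epsilon$. The lengths of $U$ and $V$ are at most $H\psi(k)$.
\end{proof}

\section{Multiples of bounded length}

\begin{lemma}\label{lem:UV}
Let $F\in\Z[X]$ have degree $d\ge1$, with $F(0)\ne0$ and $M(F)\le B$. Put $L=L(1/(2B))$. There are nonzero $U,V\in\Z[X]$ of length at most $L$ and degree at most $2Ld$ such that $UF^*=VF$.
\end{lemma}

\begin{proof}
The complex roots $\alpha_i$ of $F$ are permuted by complex conjugation. Therefore $F^*/F=f/g$, where
$$f=\prod_{|\alpha_i|\ge1}\frac{1-\overline{\alpha_i}X}{X-\alpha_i},\qquad g=\prod_{|\alpha_i|<1}\frac{X-\alpha_i}{1-\overline{\alpha_i}X}.$$
The factors with $|\alpha_i|=1$ are constant. So $f$ and $g$ are holomorphic on the closed unit disc, have modulus $1$ on the circle and have real Taylor coefficients. By Parseval's identity, Lemma \ref{lem:relation} applies. Take $U,V$ from that lemma with $\epsilon=1/(2B)$. We have
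$$Uf-Vg=(UF^*-VF)\,\frac gF\qquad\text{and}\qquad\left|\frac{g(0)}{F(0)}\right|=\frac1{M(F)}\ge\frac1B.$$
If the integer polynomial $UF^*-VF$ were nonzero, the first nonzero coefficient of $Uf-Vg$ would have absolute value at least $1/B>\epsilon$. Hence $UF^*=VF$.

It remains to bound the degrees. Let $m_1<\dots<m_k$ be the exponents occurring in $U$ or $V$, so $k\le2L$. Suppose that $m_{i+1}-m_i>d$ for some $i$, and take the first such $i$. Let $U',V'$ consist of the terms of $U,V$ of degree at most $m_i$. Then $U'F^*-V'F$ has degree less than $m_{i+1}$ and is divisible by $X^{m_{i+1}}$, so it vanishes. We may therefore assume that all gaps are at most $d$. After division by $X^{m_1}$, the degrees are at most $2Ld$. Since $U,V$ are not both zero, the identity shows that both are nonzero.
\end{proof}

The next statement was conjectured by Schinzel and proved by Bombieri and Zannier. See the appendix to \cite{Zan}, and also \cite{BMZ}. For $\mathbf a\in\Z^r$ we write $X^{\mathbf a}=(X^{a_1},\dots,X^{a_r})$.

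\begin{theorem}\label{thm:BZ}
Let $\mathcal U,\mathcal V\in\Q[X_1^{\pm1},\dots,X_r^{\pm1}]$ be coprime. There is a finite set $\Gamma\subseteq\Z^r\setminus\{0\}$ with the following property. If $\mathcal U(\xi^{\mathbf a})=\mathcal V(\xi^{\mathbf a})=0$ for some $\mathbf a\in\Z^r$ and some $\xi\in\C^\times$ which is not a root of unity, then $\mathbf a$ is orthogonal to an element of $\Gamma$.
\end{theorem}

\begin{proposition}\label{pr:short}
Let $(\alpha_n)$ be a strict sequence of nonreciprocal algebraic numbers of bounded Mahler measure, with $\Z$-minimal polynomials $F_n$ of degrees $d_n$. After passing to a subsequence, there are products $C_n$ of cyclotomic polynomials such that
$$|F_nC_n|_1=O(1)\qquad\text{and}\qquad\deg(F_nC_n)=O(d_n).$$
\end{proposition}

\begin{proof}
Consider data consisting of a subsequence, an integer $r\ge0$, two fixed Laurent polynomials $\mathcal U,\mathcal V$ in $r$ variables over $\Z$, and vectors $\mathbf a_n\in\Z^r$ such that
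\begin{equation}\label{eq:data}
|\mathbf a_n|=O(d_n)\qquad\text{and}\qquad\mathcal U(X^{\mathbf a_n})F_n^*=\mathcal V(X^{\mathbf a_n})F_n\ne0.
\end{equation}
Such data exist. Indeed, along a subsequence the lists of nonzero coefficients of the polynomials in Lemma \ref{lem:UV} are constant, and we introduce one variable for each exponent.

Choose data with $r$ minimal. As $\alpha_n$ is nonreciprocal, $F_n$ does not divide $F_n^*$, and so $r\ge1$. Dividing $\mathcal U$ and $\mathcal V$ by their greatest common divisor preserves \eqref{eq:data}, so we may assume that they are coprime.

Suppose that infinitely many $\mathbf a_n$ are orthogonal to a fixed $\gamma\in\Z^r\setminus\{0\}$. Writing them in a basis of the lattice $\gamma^\perp$ gives data in $r-1$ variables, contrary to minimality. By Theorem \ref{thm:BZ}, for large $n$ every common zero of $\mathcal U(X^{\mathbf a_n})$ and $\mathcal V(X^{\mathbf a_n})$ in $\C^\times$ is therefore a root of unity.

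Since $F_n$ is irreducible and does not divide $F_n^*$, Gauss's lemma and \eqref{eq:data} give $R_n\in\Z[X^{\pm1}]$ with
$$\mathcal U(X^{\mathbf a_n})=F_nR_n\qquad\text{and}\qquad\mathcal V(X^{\mathbf a_n})=F_n^*R_n.$$
All zeros of $R_n$ in $\C^\times$ are roots of unity. Hence $R_n=c_nX^{k_n}C_n$, with a nonzero integer $c_n$ and a possibly empty product $C_n$ of cyclotomic polynomials. Then $|F_nC_n|_1\le|\mathcal U|_1$, and $\deg(F_nC_n)=O(|\mathbf a_n|)=O(d_n)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:integral}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Northcott's theorem $d_n\to\infty$, and so $h(\alpha_n)\to0$. Pass to the subsequence of Proposition \ref{pr:short}. Put $Q_n=F_nC_n$ and $N_n=\deg Q_n=O(d_n)$. We have $Q_n(\kappa)\neq0$, since $\kappa$ is neither a root of unity nor a conjugate of $\alpha_n$.

Let $u_n\le u_n'$ be as in Lemma \ref{lem:sparse}. Along a further subsequence the limits
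$$s=\lim\frac{N_n-u_n'}{d_n}\ge0\qquad\text{and}\qquad t=\lim\frac{u_n}{d_n}\ge0$$
exist. None of these choices depends on a place. We claim that for every $w$
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1{d_n}\log|F_n(\kappa)|_w=(1-s)\log^+|\kappa|_w-t\log^-|\kappa|_w .
\end{equation}

A nonzero root of a polynomial with $k$ terms has multiplicity less than $k$, by Vandermonde's determinant. So Lemma \ref{lem:cyc} applies to $C_n$. Since $\deg C_n=N_n-d_n$, subtracting it from Lemma \ref{lem:sparse} gives
$$\log|F_n(\kappa)|_w\ge\big(d_n-(N_n-u_n')\big)\log^+|\kappa|_w-u_n\log^-|\kappa|_w+o(d_n),$$
with equality if $|\kappa|_w\ne1$. If $|\kappa|_w=1$, the right side is $o(d_n)$, and the opposite inequality follows from Lemma \ref{lem:semi}(i) and \eqref{eq:value}. This proves \eqref{eq:limit}, which is equivalent to \eqref{eq:main} by \eqref{eq:value}.

Let $\Sigma$ be a finite set of places containing the archimedean ones and those with $|\kappa|_w\ne1$. Outside $\Sigma$ we have $|F_n(\kappa)|_w\le1$. The product formula, \eqref{eq:limit} and \eqref{eq:height} give
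\begin{equation}\label{eq:product}
0\le\lim_{n\to\infty}\frac1{d_n}\sum_{w\in\Sigma}d_w\log|F_n(\kappa)|_w=(1-s-t)\,m(P).
\end{equation}
Kronecker's theorem shows that $m(P)>0$, so $s+t\le1$.

For the converse we vary the constructions of \cite{Aut,BM} and use the Eisenstein argument of \cite{Sch}. Let $(s,t)$ be given. Choose integers $1\le u_n\le u_n'\le n$ with $u_n/n\to t$ and $u_n'/n\to1-s$. Fix a prime $q$ which divides neither $P(0)$ nor the leading coefficient of $P$, and put
$$R_n=(X^n+q)P+q^2(X^{u_n}+X^{u_n'}).$$
Then $R_n\equiv X^nP\pmod q$, and $q$ divides $R_n(0)$ exactly once. So exactly one irreducible factor $F_n$ of $R_n$ has constant term divisible by $q$. Its reduction is a nonzero multiple of $X^n$, and hence $\deg F_n\ge n$. Its leading coefficient is prime to $q$. Thus $F_n^*\ne\pm F_n$, and a root $\alpha_n$ of $F_n$ is nonreciprocal.

Since $M(R_n)\le|R_n|_1=O(1)$, the measures $M(\alpha_n)$ are bounded. The cofactors $R_n/F_n$ have bounded degree and bounded Mahler measure, so they lie in a finite set. They do not vanish at $\kappa$, because $R_n(\kappa)=q^2(\kappa^{u_n}+\kappa^{u_n'})\ne0$. Now Lemma \ref{lem:sparse}, applied to $X^{u_n}+X^{u_n'}$, gives \eqref{eq:limit}.
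\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Suppose that $(\alpha_n)$ is a sequence of distinct nonreciprocal numbers with $M(\alpha_n)\le B$, all $S$-integral relative to $\kappa$. None is conjugate to $\kappa$, since the resultants are nonzero. Pass to a subsequence and take $s,t$ as in Theorem \ref{thm:main}.

Let $a_P$ be the leading coefficient of $P$. Let $\Sigma$ consist of the archimedean places and of the places above the primes which lie in $S$ or divide $a_PP(0)$. The resultant of $F_n$ and $P$ equals $\pm a_P^{d_n}N_{K/\Q}(F_n(\kappa))$. As $|F_n(\kappa)|_w\le1$ for all $w\notin\Sigma$, integrality forces $|F_n(\kappa)|_w=1$ at these places. So equality holds in \eqref{eq:product}, and $s+t=1$.

Assume that $s>0$. Consider the finitely many pairs $(\nu,\kappa')$, where $\nu$ is a place of $\Q$ and $\kappa'\in\overline{\Q_\nu}$ is a root of $P$ with $|\kappa'|_\nu>1$. At the corresponding place of $K$ the defect tends to $s\log|\kappa'|_\nu>0$. By Lemma \ref{lem:semi}(ii), applied to subsequences, the distance from $\kappa'$ to the nearest root of $F_n$ tends to $0$. For fixed $\nu$ and large $n$, distinct $\kappa'$ give distinct roots. Hence \eqref{eq:height} yields
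$$\liminf_{n\to\infty}m(F_n)\ge m(P).$$
This is a contradiction in case (i). In case (ii), one of the pairs has a finite place $\nu$. Then $\alpha_n$ has a conjugate of $\nu$-adic absolute value greater than $1$, so it is not a unit. If $t>0$, the same argument applies to the roots with $|\kappa'|_\nu<1$, using $\log^-$ in \eqref{eq:height}. This proves (i) and (ii).

Finally, let $\kappa\ge3$ be an integer. Following the examples in \cite{Aut,BIR}, put $F_n=X^n(X-\kappa)+1$ for $n\ge2$. By Rouch\'e's theorem it has $n$ roots in the open unit disc. The remaining root $\theta_n$ lies in $(\kappa-1,\kappa)$, where $F_n$ changes sign. As $F_n$ is monic with constant term $1$, every nonconstant factor over $\Z$ has $\theta_n$ as a root. So $F_n$ is irreducible, $\theta_n$ is nonreciprocal and $M(\theta_n)=\theta_n<M(\kappa)$. The resultant of $F_n$ and $X-\kappa$ is $\pm1$.
\end{proof}

\section{Proof of Theorem \ref{thm:sqrt}}

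We start with the upper bound. Let $(\alpha_n)$ be strict with $h(\alpha_n)\to0$, and discard the finitely many terms conjugate to $\kappa$. At finite places we have $\log|F_n(\kappa)|_w\le d_n\log^+|\kappa|_w$. At archimedean places this holds up to $o(d_n)$, by Lemma \ref{lem:semi}(i) and \eqref{eq:value}. The product formula gives
$$-d_v\log|F_n(\kappa)|_v=\sum_{w\ne v}d_w\log|F_n(\kappa)|_w\le d_n\,m(P)+o(d_n).$$
Thus $\limsup\delta_v(\alpha_n)\le m(P)/d_v$.

For the construction we use the following standard fact from the proof of the strong approximation theorem, see Sections 14 and 15 of \cite{Cas}. There is $c_K>0$ such that, for every idele $(x_w)$ with $\prod_w|x_w|_w^{d_w}\ge c_K$ and every adele $(y_w)$, some $\gamma\in K$ satisfies $|\gamma-y_w|_w\le|x_w|_w$ for all $w$.

Let $D=\deg P$ and fix an integer $c\ge1$ with $c\,\mathcal O_K\subseteq\Z+\Z\kappa+\dots+\Z\kappa^{D-1}$. If $v$ is archimedean, put $q=2$, $k=1$ and $b=0$. If $v$ lies above a prime $p$, choose a prime $q\ne p$ and integers $k\ge1$ and $b$ with
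$$|\kappa^k-1|_v\le|c|_v\qquad\text{and}\qquad|1+q+qb|_v\le|c|_v.$$
This is possible because $\kappa$ and $q$ are units at $v$. Let $N$ be a large multiple of $k$, and put
$$l=N-D-1,\qquad y=-\frac{\kappa^N+q+qb\kappa^k}{qc\kappa}.$$
Implied constants below do not depend on $N$. We have $|y|_v=O(1)$, and $|y|_v\le1$ if $v$ is finite.

Since $\prod_w\max\{1,|\kappa|_w\}^{d_w}=M(\kappa)$, the fact above provides $\gamma\in K$ with
\begin{equation}\label{eq:gamma}
|\gamma-y|_v=O\big(M(\kappa)^{-l/d_v}\big)\qquad\text{and}\qquad|\gamma|_w\le\max\{1,|\kappa|_w\}^l\quad\text{for }w\ne v.
\end{equation}
For large $N$ the second inequality holds at every finite place, including $v$ if it is finite. So $\gamma$ lies in the fractional ideal generated by $1,\kappa,\dots,\kappa^l$. Consequently $c\gamma=G_0(\kappa)$ for some $G_0\in\Z[X]$ of degree at most $l+D-1=N-2$.

We now replace $G_0$ by a polynomial with bounded coefficients. Let $\kappa_1,\dots,\kappa_D$ be the complex roots of $P$. Let $\ell_1,\dots,\ell_D$ be the Lagrange polynomials of degree $D-1$ for these nodes, and put $\gamma_i=G_0(\kappa_i)$. By \eqref{eq:gamma} we have $\gamma_i=O(\max\{1,|\kappa_i|\}^l)$. Hence
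$$G_1=\sum_{|\kappa_i|\le1}\gamma_i\ell_i+\sum_{|\kappa_i|>1}\gamma_i\kappa_i^{-l}X^l\ell_i$$
has bounded coefficients and degree at most $N-2$. It is invariant under complex conjugation and agrees with $G_0$ at every $\kappa_i$. Thus $G_1=G_0+PW$ with $W\in\R[X]$. Round each coefficient of $W$ to a nearest integer to obtain $W_0$, and put
$$G=G_0+PW_0=G_1+P(W_0-W).$$
Then $G\in\Z[X]$ has bounded coefficients and degree at most $N-2$, and $G(\kappa)=c\gamma$.

Finally, let $\alpha$ be a root of
$$F=X^N+q(1+bX^k+XG).$$
This polynomial is irreducible by Eisenstein's criterion. The algebraic integer $\alpha$ has norm $\pm q$, so it is not a unit and is therefore nonreciprocal. The Mahler measure is at most the Euclidean norm of the coefficient vector, which gives $M(\alpha)=O(\sqrt N)$. Since $F(\kappa)=qc\kappa(\gamma-y)$, we obtain from \eqref{eq:defect} and \eqref{eq:gamma} that
$$\delta_v(\alpha)=-\frac1N\log|F(\kappa)|_v\ge\frac{m(P)}{d_v}-O\Big(\frac1N\Big).$$
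As $N$ runs through the large multiples of $k$, these numbers form a strict sequence whose height tends to $0$. The upper bound proved at the start completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{Aut} P. Autissier, \textit{Sur une question d'\'equir\'epartition de nombres alg\'ebriques}, C. R. Math. Acad. Sci. Paris 342, pp. 639--641, 2006.
\bibitem{BIR} M. Baker, S. Ih and R. Rumely, \textit{A finiteness property of torsion points}, Algebra Number Theory 2, pp. 217--248, 2008.
\bibitem{BM} R. Baker and D. Masser, \textit{Galois distribution on tori -- a refinement, examples, and applications}, Int. Math. Res. Not., 2022.
\bibitem{Bilu} Y. Bilu, \textit{Limit distribution of small points on algebraic tori}, Duke Math. J. 89, pp. 465--476, 1997.
\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \textit{Anomalous subvarieties -- structure theorems and applications}, Int. Math. Res. Not., Art. ID rnm057, 2007.
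\bibitem{Can} D. G. Cantor, \textit{Power series with integral coefficients}, Bull. Amer. Math. Soc. 69, pp. 362--366, 1963.
\bibitem{Cas} J. W. S. Cassels, \textit{Global fields}, in: Algebraic Number Theory, pp. 42--84, Academic Press, 1967.
\bibitem{CLT} A. Chambert-Loir and A. Thuillier, \textit{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59, pp. 977--1014, 2009.
\bibitem{DH} V. Dimitrov and P. Habegger, \textit{Galois orbits of torsion points near atoral sets}, Algebra Number Theory 18, 2024; arXiv:1909.06051.
\bibitem{DS} E. Dobrowolski and C. Smyth, \textit{Mahler measures of polynomials that are sums of a bounded number of monomials}, Int. J. Number Theory 13, 2017; arXiv:1606.04376.
\bibitem{Ev} J.-H. Evertse, \textit{On sums of $S$-units and linear recurrences}, Compositio Math. 53, pp. 225--244, 1984.
\bibitem{GI} D. Grant and S. Ih, \textit{Integral division points on curves}, Compos. Math. 149, pp. 2011--2035, 2013.
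\bibitem{PST} J. Pineiro, L. Szpiro and T. J. Tucker, \textit{Mahler measure for dynamical systems on $\mathbb P^1$ and intersection theory on a singular arithmetic surface}, Progr. Math. 235, pp. 219--250, Birkh\"auser, 2005.
\bibitem{Sal} R. Salem, \textit{A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan}, Duke Math. J. 11, pp. 103--108, 1944.
\bibitem{Sch} G. Schefer, \textit{A note on logarithmic equidistribution}, arXiv preprint, 2023.
\bibitem{Zan} A. Schinzel, \textit{Polynomials with Special Regard to Reducibility}, with an appendix by U. Zannier, Cambridge University Press, 2000.
\bibitem{Smy} C. J. Smyth, \textit{On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. 3, pp. 169--175, 1971.
\bibitem{ST} L. Szpiro and T. J. Tucker, \textit{Equidistribution and generalized Mahler measures}, in: Number Theory, Analysis and Geometry, pp. 609--638, Springer, 2012.
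\bibitem{Vaa} J. D. Vaaler, \textit{A geometric inequality with applications to linear forms}, Pacific J. Math. 83, pp. 543--553, 1979.
\bibitem{Yap} J. W. Yap, \textit{Uniform bounds on $S$-integral torsion points for $\mathbb G_m$ and elliptic curves}, arXiv:2302.01562, 2023.
\end{thebibliography}
\end{document}
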